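\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title[Inverse Bernstein inequalities for Riesz potentials]{Inverse Bernstein inequalities for Riesz potentials and min-max-min problems on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{41A17, 31C20, 30C15, 52A40.}
\keywords{Bernstein inequalities, Riesz potentials, polarization, sums of translates, winding numbers}

\begin{document}
\begin{abstract}
We extend the inverse Bernstein inequality of Khrushchev and of Erd\'elyi, Hardin and Saff from the logarithmic potential to a class of potentials on the unit circle that contains the Riesz potentials $1/r^s$ for all $s>0$. We also prove the matching direct inequality. Both are sharp, and both follow from a comparison theorem for two configurations that allows unequal masses. For these potentials we deduce a pointwise form of the min-max-min theorem and a remainder term given by the energy. Finally, for every integrable convex kernel, we show that equally spaced points minimize all convex integral means of the potential.
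\end{abstract}

\maketitle

\section{Inverse Bernstein-type inequality for potentials}

Bernstein's inequality bounds the derivative of a polynomial on the unit circle $\mathbb{T}$ from above. When all the zeros lie on $\mathbb{T}$ there is also a bound from below, discovered by Khrushchev \cite{K-09} and sharpened by Erd\'elyi, Hardin and Saff \cite[Theorem~1.1]{EHS-15}. If $Q$ is monic of degree $n$ with $n$ distinct zeros on $\mathbb{T}$, and $m$ is the least of the maxima of $|Q|$ over the arcs between consecutive zeros, then
\begin{equation}\label{EHS}
|Q'(z)|^2\ge \frac{n^2}{4}\Bigl(|Q(z)|^2+\bigl(m^2-|Q(z)|^2\bigr)_+\Bigr),\qquad z\in\mathbb{T},
\end{equation}
where $x_+:=\max\{x,0\}$. This can be read as a lower bound for the slope of the potential $-\log|Q|$ in terms of its height. We show that in this form it holds for many other potentials.

Call a $2\pi$-periodic function $g$ \emph{admissible} if $g(0)=\lim_{t\to0}g(t)=+\infty$ and $g$ is finite and smooth on $(0,2\pi)$, with
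\begin{equation}\label{adm}
g''(t)=\int_{\mathbb{R}}e^{at}\,d\nu(a),\qquad 0<t<2\pi,
\end{equation}
for some positive measure $\nu$. Such a kernel is real analytic and strictly convex on $(0,2\pi)$. The logarithmic kernel and all the Riesz kernels $|e^{it}-1|^{-s}$, $s>0$, are admissible; see Section~\ref{examples}.

Let $\Omega_n$ be the set of strictly increasing sequences $\omega=(t_j)_{j\in\mathbb{Z}}$ of \emph{nodes} with $t_{j+n}=t_j+2\pi$, and put
$$P_\omega(t):=\sum_{j=1}^n g(t-t_j),\qquad \mu_j(\omega):=\min_{t_j<t<t_{j+1}}P_\omega(t),$$
$$\overline\mu(\omega):=\max_j\mu_j(\omega),\qquad \underline\mu(\omega):=\min_j\mu_j(\omega).$$
The minimum $\mu_j(\omega)$ is attained at a single point $\xi_j$. We write $\widetilde P$ for the potential of $\widetilde\omega:=(2\pi j/n)_{j\in\mathbb{Z}}$. For even $g$ it decreases on $(0,\pi/n]$ from $+\infty$ to $\widetilde\mu:=\widetilde P(\pi/n)$. Its slope as a function of its height is then given by
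$$\Phi_n\bigl(\widetilde P(x)-\widetilde\mu\bigr):=|\widetilde P'(x)|,\qquad 0<x\le\pi/n,$$
and we set $\Phi_n(y):=0$ for $y<0$.

\begin{theorem}\label{Thm1.1}
Let $g$ be even and admissible, and let $\omega\in\Omega_n$. If $t$ is not a node, then
\begin{equation}\label{main}
\Phi_n\bigl(P_\omega(t)-\overline\mu(\omega)\bigr)\le |P_\omega'(t)|\le\Phi_n\bigl(P_\omega(t)-\underline\mu(\omega)\bigr).
\end{equation}
For equally spaced nodes equality holds throughout. For all other $\omega$, the first inequality is strict when $P_\omega(t)>\overline\mu(\omega)$ and the second is strict when $P_\omega(t)>\underline\mu(\omega)$.
\end{theorem}

For the logarithmic kernel the first inequality is exactly \eqref{EHS}. The hypothesis \eqref{adm} cannot be weakened to strict convexity (Section~\ref{counter}). We deduce Theorem~\ref{Thm1.1} from the following comparison, which uses all $n$ local minima and allows unequal masses and kernels that are not even.

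\begin{theorem}\label{Thm1.2}
Let $g$ be admissible and fix $w_1,\dots,w_n>0$. For $\omega=(t_j)$ and $\eta=(u_j)$ in $\Omega_n$, define the potentials and their minima $\mu_j$ with the mass $w_j$ at the $j$th node:
$$P_\omega(t)=\sum_{j=1}^n w_jg(t-t_j),\qquad P_\eta(u)=\sum_{j=1}^n w_jg(u-u_j).$$
Suppose that $c\in\mathbb{R}$ and
\begin{equation}\label{hyp}
\mu_j(\omega)\le\mu_j(\eta)+c,\qquad j=1,\dots,n.
\end{equation}
If $t\in(t_k,t_{k+1})$ and $u\in(u_k,u_{k+1})$ satisfy $P_\omega(t)=P_\eta(u)+c$ and $P_\omega'(t)P_\eta'(u)\ge0$, then
$$|P_\omega'(t)|\ge|P_\eta'(u)|.$$
When $P_\eta'(u)\neq0$, the inequality is strict unless $u_j-t_j$ is independent of $j$.
\end{theorem}

Outside Theorem~\ref{Thm1.2} and its proof, all masses equal $1$. For ordinary polynomials, monotone dependence on the local extrema is a familiar theme; see, e.g., Bojanov and Rahman \cite{BR-95}.

The proof of \eqref{EHS} in \cite{EHS-15} translates the extremal function until the two graphs meet and then counts the zeros of a trigonometric polynomial. We keep this plan, but need another way of counting. Duan \cite{D-26} and Oliveira \cite{O-26} recently proved that a nonconstant Riesz potential of $L$ arbitrary charges has at most $2L-1$ critical points along a line. With $L=2n$ charges, a bound of this size is about twice what we can afford. Our count, Lemma~\ref{Lemma1.4}, uses the signs of the partial sums of the charges. It rests on Loewner's work \cite{L-48} on convolution operators that generate only curves with nonnegative winding numbers, where a condition of the type \eqref{adm} appears. Lemma~\ref{Lemma1.3} is essentially the rational case of his theorem, and we prove it for completeness.

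Let $X$ and $Y$ be smooth real $2\pi$-periodic functions. If $x$ is a regular value of $X$ and $(x,y)$ is not on the closed curve $(X,Y)$, then the winding number of the curve about $(x,y)$ equals
\begin{equation}\label{wind}
\sum_{t\in[0,2\pi):\ X(t)=x,\ Y(t)<y}\sign X'(t).
\end{equation}
We call the curve \emph{nonnegative} if its winding number about every point not on it is nonnegative.

Let $\mathcal H_L$ be the set of functions
$$H(z)=\alpha z+\beta+H_0(z),\qquad H_0(z)=\sum_{l=1}^L\frac{b_l}{a_l-z},$$
with $\alpha\ge0$, $\beta\in\mathbb{R}$, $b_l>0$ and distinct real $a_l$. If $L\ge1$, then $H_0$ has one zero between any two consecutive poles and no other zeros, and $H_0'>0$ at each of them. Partial fractions therefore give
\begin{equation}\label{recip}
-1/H_0\in\mathcal H_{L-1},\quad\text{with coefficient of $z$ equal to }(b_1+\dots+b_L)^{-1}>0.
\end{equation}

\begin{lemma}\label{Lemma1.3}
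If $H\in\mathcal H_L$ and the Fourier coefficients of $X$ and $Y$ satisfy $\widehat Y(k)=-H(ik)\widehat X(k)$ for all $k\ne0$, then $(X,Y)$ is nonnegative.
\end{lemma}

\begin{proof}
First, if $\alpha\ge 0$ and $(X,Y+\alpha X')$ is nonnegative, then so is $(X,Y)$. Indeed, by Sard's theorem and the local constancy of winding numbers, it suffices to consider points $(x,y)$ on neither curve for which $x$ is a regular value of $X$. Replacing $Y+\alpha X'$ by $Y$ in \eqref{wind} can then only add terms $+1$ and delete terms $-1$.

Linear shears preserve winding numbers, so it is enough to show that $(X,Y_1)$ is nonnegative, where $Y_1:=Y+\alpha X'+\beta X$. We have $\widehat Y_1(k)=-H_0(ik)\widehat X(k)$ for $k\neq0$, and we use induction on $L$. If $L=0$, then $Y_1$ is constant and all winding numbers vanish. If $L\ge1$, put $H_1:=-1/H_0\in\mathcal H_{L-1}$. Then $-\widehat X(k)=-H_1(ik)\widehat Y_1(k)$ for $k\ne0$, so $(Y_1,-X)$ is nonnegative. A rotation through $\pi/2$ takes this curve to $(X,Y_1)$.
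\end{proof}

Let $N$ be a real, right-continuous, $2\pi$-periodic step function whose jumps in one period are $q_l$ at the points $x_l$. Thus $\sum q_l=0$. A \emph{potential of $N$} is a function
$$F(t)=b+\sum_l q_l\,g(t-x_l),\qquad b\in\mathbb{R}.$$
A \emph{rise} of $F$ is an interval $[\sigma,\tau]$ such that $N=0$ in a neighborhood of $[\sigma,\tau]$ and $F(\sigma)<0<F(\tau)$.

\begin{lemma}\label{Lemma1.4}
Let $g$ be admissible, and suppose that the set $\{N>0\}$ has $p$ components in $\mathbb{R}/2\pi\mathbb{Z}$. Then a potential of $N$ has at most $p$ rises that are pairwise disjoint modulo $2\pi$.
\end{lemma}

\begin{proof}
Suppose there are $r\ge1$ such rises. They persist if $g$ is changed by a constant, or by a function that is small enough on a suitable compact subset of $(0,2\pi)$. We use this to replace $g$ by the periodic extension of a nonempty finite sum
\begin{equation}\label{hdef}
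h(t)=\sum_{l=1}^L c_le^{a_lt}\quad(0\le t\le2\pi),\qquad c_l>0,\quad a_l\ne0,\quad h(0)=h(2\pi),
\end{equation}
with distinct real $a_l$. To obtain $h$, truncate the integral \eqref{adm}, approximate it by a Riemann sum with nonzero sample points, and integrate twice. This approximates $g$, uniformly on the compact set, by a positive combination of exponentials plus a linear function $A+Bt$. If $B\neq 0$, replace $Bt$ by $B(e^{at}-1)/a$, where $a$ is small and has the sign of $B$. Discard the constant term, and let $D$ be the value of the resulting sum at $2\pi$ minus its value at $0$. Finally add
$$\frac{De^{-at}}{1-e^{-2\pi a}}\quad\text{if }D>0,\qquad\qquad \frac{|D|e^{a(t-2\pi)}}{1-e^{-2\pi a}}\quad\text{if }D<0,$$
with $a>0$ large. This equalizes the endpoint values and is negligible on the compact set.

Let $Y$ be the convolution of $N$ with a smooth probability density that is positive on $(-\delta,\delta)$ and zero elsewhere, and put
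$$X(t):=b+\int_0^{2\pi}h(v)Y'(t-v)\,dv.$$
This is the convolution of $b+\sum q_lh(\cdot-x_l)$ with the same density. Fix $\delta$ less than half the least distance between jumps, and so small that for each of our rises $Y=0$ on $[\sigma,\tau]$ and $X(\sigma)<0<X(\tau)$.

By \eqref{hdef} we have $\sum c_l(e^{2\pi a_l}-1)=0$. Hence, for $k\neq0$,
$$\widehat X(k)=\widehat Y(k)\sum_{l=1}^L c_l(e^{2\pi a_l}-1)\frac{ik}{a_l-ik}=H_0(ik)\widehat Y(k),$$
where $H_0$ has the coefficients $b_l=c_la_l(e^{2\pi a_l}-1)>0$. By \eqref{recip}, the function $-1/H_0(z)-\varepsilon z$ still belongs to $\mathcal H_{L-1}$ for small $\varepsilon>0$. Lemma~\ref{Lemma1.3} shows that
\begin{equation}\label{slack}
(X,\,Y+\varepsilon X')\ \text{ is nonnegative for all small }\varepsilon>0.
\end{equation}

Choose a regular value $x$ of $X$ so near $0$ that $X(\sigma)<x<X(\tau)$ for each of our rises. Among the finitely many solutions of $X(t)=x$ in a period, let $Z_\pm$ be the number with $Y(t)=0$ and $\pm X'(t)>0$, and let $\Sigma$ be the sum of $\sign X'(t)$ over those with $Y(t)<0$. Every rise contributes to $Z_+$, so $Z_+\ge r$. For small $\varepsilon$, formula \eqref{wind} at the point $(x,0)$, together with \eqref{slack}, gives
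$$\Sigma-Z_-\ge0.$$
For small $y>0$ the winding number of $(X,Y)$ about $(x,y)$ is therefore
$$\Sigma+Z_+-Z_-\ge Z_+\ge r.$$
On the other hand, such a $y$ is a regular value of $Y$, and $Y$ crosses it upward exactly $p$ times in a period. Counting crossings of the horizontal ray to the right of $(x,y)$ shows that the same winding number is at most $p$. Thus $r\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
There is nothing to prove if $P_\eta'(u)=0$. Since $g(-t)$ is also admissible, we may assume after a reflection that $P_\eta'(u)>0$. Then $P_\omega(t)>\mu_k(\eta)+c\ge\mu_k(\omega)$, so $P_\omega'(t)>0$. Translate $\eta$ so that $u=t$. Both assertions follow if we obtain a contradiction from
$$P_\omega'(t)\le P_\eta'(t)\quad\text{and}\quad \eta\ne\omega.$$
Assume these, and put $F:=P_\omega-P_\eta-c$. Then $F(t)=0$ and $F'(t)\le0$.

Extend the masses periodically and choose numbers $W_j$ with $W_j-W_{j-1}=w_j$. Let $j_\omega(x)$ be the index $j$ for which $t_j\le x<t_{j+1}$, and define $j_\eta(x)$ likewise. After combining terms at common nodes, $F$ is a potential of the periodic step function
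$$N(x):=W_{j_\omega(x)}-W_{j_\eta(x)}.$$
This function vanishes near $t$ but not identically. By a \emph{zero interval} we mean a maximal open interval on which $N=0$, and we let $J_0$ be the one containing $t$. Call a zero interval \emph{marked} if $N$ jumps upward at its right endpoint. That endpoint is then a node of $\omega$, and $F\to+\infty$ there. Now $N$ has the sign of $j_\omega-j_\eta$, which jumps by at most $1$ in absolute value. So each component of $\{N>0\}$ is immediately preceded by a zero interval. Modulo $2\pi$, the number of marked intervals thus equals the number $p$ in Lemma~\ref{Lemma1.4}.

We claim that if $x$ lies in a zero interval $J$, is not a node, and satisfies $P_\omega'(x)>0$, then $F(\tau)\le0$ for some $\tau\in J$ with $\tau<x$. Let $l:=j_\omega(x)=j_\eta(x)$. If $u_l>t_l$, then $J$ begins at $u_l$, and $F\to-\infty$ there. If $u_l\le t_l$, then $(t_l,x)$ lies in $J\cap(u_l,u_{l+1})$ and contains the minimum point $\xi_l$ of $P_\omega$. By \eqref{hyp},
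$$F(\xi_l)\le\mu_l(\omega)-\mu_l(\eta)-c\le0.$$
This proves the claim. Apply it to $J_0$ with $x=t$, and to every other marked interval (modulo $2\pi$) with $x$ near the right endpoint. We obtain points $\tau_1,\dots,\tau_r$, one in each of these intervals, with $F(\tau_l)\le0$. The one in $J_0$ lies to the left of $\tau_0:=t$.

Next we perturb $F$ to make these inequalities strict. Fix an open interval $I$ on which $N$ is a nonzero constant. Let $\mathcal V$ be the linear space of finite sums
$$G(x)=b+\sum_l q_l\,g(x-y_l),\qquad y_l\in I,\quad \sum_l q_l=0.$$
The functionals $G(\tau_0),\dots,G(\tau_r),G'(\tau_0)$ are linearly independent on $\mathcal V$. Otherwise a nontrivial combination
$$\varphi(y)=\sum_{l=0}^r\alpha_l\,g(\tau_l-y)+\beta_0\, g'(\tau_0-y)$$
would be constant on $I$. By analyticity it would remain constant as $y$ increases to the first point $\tau_l$ (modulo $2\pi$) that carries a nonzero coefficient. Then $\alpha g(x)+\beta g'(x)$ would be bounded as $x\to0^+$ for some $(\alpha,\beta)\ne(0,0)$. If $\beta=0$ this contradicts $g(0^+)=\infty$. If $\beta\ne0$ it makes $(e^{\alpha x/\beta}g(x))'$ bounded near $0^+$, which gives the same contradiction.

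We may therefore choose $G\in\mathcal V$ with $G(t)=0$, $G'(t)=-1$ and $G(\tau_l)=-1$ for $1\le l\le r$. For small $\varepsilon>0$, the function $F_\varepsilon:=F+\varepsilon G$ is a potential of a step function that agrees with $N$ outside $I$ (modulo $2\pi$) and has the same sign as $N$ everywhere. Moreover,
$$F_\varepsilon(t)=0,\qquad F_\varepsilon'(t)<0,\qquad F_\varepsilon(\tau_l)<0\quad(1\le l\le r).$$
Each marked interval contains a rise of $F_\varepsilon$, because $F_\varepsilon\to+\infty$ at its right endpoint. If $J_0$ is marked, its rise can be taken to the right of $t$, since $F_\varepsilon<0$ just to the right of $t$. Whether or not $J_0$ is marked, it contains a further rise to the left of $t$, since $F_\varepsilon>0$ just to the left of $t$. These $p+1$ disjoint rises contradict Lemma~\ref{Lemma1.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Let $t\in(t_k,t_{k+1})$. The first inequality is trivial unless $P_\omega(t)>\overline\mu(\omega)$. In that case put $c:=\overline\mu(\omega)-\widetilde\mu$, and choose $u$ in the $k$th interval of $\widetilde\omega$ with $\widetilde P(u)+c=P_\omega(t)$ and $\widetilde P'(u)P_\omega'(t)\ge0$. By symmetry, $|\widetilde P'(u)|=\Phi_n(P_\omega(t)-\overline\mu(\omega))>0$. Theorem~\ref{Thm1.2} for the pair $(\omega,\widetilde\omega)$ gives the inequality and its strictness.

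The assertions about the second inequality are trivial if $P_\omega'(t)=0$. Otherwise they follow in the same way from Theorem~\ref{Thm1.2} for the pair $(\widetilde\omega,\omega)$ with $c:=\widetilde\mu-\underline\mu(\omega)$. Equality for equally spaced nodes is the definition of $\Phi_n$.
\end{proof}

\section{Min-max-min problems on $\mathbb{T}$}

The min-max-min theorem \cite[Theorem~2.1]{EHS-15} asserts that $\overline\mu(\omega)\ge\widetilde\mu$ for positive even kernels that are non-increasing and strictly convex on $(0,\pi]$. Its companion $\underline\mu(\omega)\le\widetilde\mu$ was conjectured by Ambrus, Ball and Erd\'elyi \cite{ABE-13} and proved by Hardin, Kendall and Saff \cite{HKS-13}. Farkas, Nagy and R\'ev\'esz extended both to sums of different kernels that need not be even \cite{FNR-18}, and showed that on an interval the local extrema of two configurations intertwine \cite{FNR-23}. These results compare local extrema with one another. For admissible kernels we show that $\overline\mu$ and $\underline\mu$ control the potential at every point, and that the min-max-min inequality holds with a remainder.

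For $\omega\in\Omega_n$ define the truncated distance to the nodes, the point energies and the energy by
$$d(t):=\min\Bigl\{\frac\pi n,\ \min_{j\in\mathbb{Z}}|t-t_j|\Bigr\},\qquad U_k(\omega):=\sum_{l=1}^{n-1}g(t_{k+l}-t_k),\qquad \mathcal E(\omega):=\sum_{k=1}^nU_k(\omega).$$
Let $\widetilde U$ be the common value of the $U_k(\widetilde\omega)$.

\begin{theorem}\label{Thm2.1}
Let $g$ be even and admissible, and let $\omega\in\Omega_n$. For every $t$ that is not a node,
\begin{equation}\label{pointwise}
\underline\mu(\omega)-\widetilde\mu\le P_\omega(t)-\widetilde P(d(t))\le\overline\mu(\omega)-\widetilde\mu,
\end{equation}
and for every $k$,
\begin{equation}\label{pointenergy}
\underline\mu(\omega)-\widetilde\mu\le U_k(\omega)-\widetilde U\le\overline\mu(\omega)-\widetilde\mu.
\end{equation}
Consequently,
\begin{equation}\label{remainder}
\max_{1\le j\le n}\ \min_{t\in[t_j,t_{j+1}]}P_\omega(t)-\widetilde P(\pi/n)\ \ge\ \max_kU_k(\omega)-\widetilde U\ \ge\ \frac{\mathcal E(\omega)-\mathcal E(\widetilde\omega)}{n},
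\end{equation}
and the last quantity is positive unless the nodes are equally spaced.
\end{theorem}

\subsection{Logarithmic and Riesz kernels}\label{examples}
Let $g_s(t):=|e^{it}-1|^{-s}$ with $s>0$. A classical integral \cite[(5.13.2)]{DLMF} gives
$$g_s(t)=\frac1{2\pi\Gamma(s)}\int_{\mathbb{R}}\Bigl|\Gamma\Bigl(\frac s2+ia\Bigr)\Bigr|^2e^{a(t-\pi)}\,da,\qquad 0<t<2\pi.$$
Differentiating twice multiplies the integrand by $a^2$, so $g_s$ is admissible. The kernel $g_{\log}(t):=-\log|e^{it}-1|$ satisfies $g_{\log}''=g_2$. Hence it is admissible, as are its derivatives of even order. This covers all the specific kernels treated in \cite{EHS-15}.

For $g=g_{\log}$ we have $\widetilde P(t)=-\log|2\sin(nt/2)|$ and $\Phi_n(y)=\frac n2\sqrt{(e^{2y}-1)_+}$. Put $Q(z):=\prod_{j=1}^n(z-e^{it_j})$, $R(t):=|Q(e^{it})|$ and $M:=\max R$. Then \eqref{main} reads
$$\frac{n^2}4\bigl(m^2-R^2\bigr)_+\le (R')^2\le\frac{n^2}4\bigl(M^2-R^2\bigr).$$
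In view of the identity $|Q'(e^{it})|^2=R'(t)^2+n^2R(t)^2/4$ from \cite{EHS-15}, the left half is \eqref{EHS}. The right half is the Erd\H os--Lax inequality $|Q'|\le nM/2$ for these polynomials.

For $g=g_2$ we have $\widetilde P(t)=n^2/(4\sin^2(nt/2))$, so that
$$\Phi_n(y)=2\Bigl(y+\frac{n^2}4\Bigr)\sqrt y,\qquad y\ge0.$$
Here $\widetilde\mu=n^2/4$ and $\widetilde U=(n^2-1)/12$. With $z_j=e^{it_j}$, inequality \eqref{pointenergy} becomes
$$\underline\mu(\omega)\le\frac{2n^2+1}{12}+\sum_{j\ne k}\frac1{|z_j-z_k|^2}\le\overline\mu(\omega),\qquad k=1,\dots,n.$$

\subsection{Proof of Theorem \ref{Thm2.1}}
We use an integrated form of Theorem~\ref{Thm1.2}.

\begin{lemma}\label{Lemma2.2}
Let $g$ be admissible, and let $\omega=(t_j)$ and $\eta=(u_j)$ satisfy \eqref{hyp}. If $0<x\le\xi_k-t_k$ and $x<u_{k+1}-u_k$, then
$$P_\omega(t_k+x)\le P_\eta(u_k+x)+c.$$
\end{lemma}

\begin{proof}
Put $y:=P_\omega(t_k+x)$. We may assume that $y>\mu_k(\eta)+c$. Let $u_k+x'$ be the point of $(u_k,u_{k+1})$ at which $P_\eta+c$ is decreasing and equals $y$. The inverses of the decreasing branches of $P_\omega$ and $P_\eta+c$ map $[y,\infty)$ onto $(t_k,t_k+x]$ and $(u_k,u_k+x']$, respectively. By Theorem~\ref{Thm1.2}, the derivative of the first inverse is nowhere larger in absolute value than that of the second. Hence $x\le x'$, and so $P_\eta(u_k+x)+c\ge y$.
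\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2.1}]
For the upper bound in \eqref{pointwise} we may assume, after a reflection, that $t_k<t\le\xi_k$. Since $d(t)\le t-t_k$, Lemma~\ref{Lemma2.2} for the pair $(\omega,\widetilde\omega)$ gives
$$P_\omega(t)\le P_\omega(t_k+d(t))\le\widetilde P(d(t))+\overline\mu(\omega)-\widetilde\mu.$$
The lower bound is trivial if $d(t)=\pi/n$. Otherwise we may assume that $t=t_k+d(t)<t_{k+1}$, and Lemma~\ref{Lemma2.2} for the pair $(\widetilde\omega,\omega)$ gives
$$\widetilde P(d(t))\le P_\omega(t)+\widetilde\mu-\underline\mu(\omega).$$

As $x\to0^+$ we have $P_\omega(t_k+x)-g(x)\to U_k(\omega)$ and $\widetilde P(x)-g(x)\to\widetilde U$. Thus \eqref{pointwise} implies \eqref{pointenergy}, and \eqref{remainder} follows.

The last assertion comes from the classical convexity argument for the energy (cf.\ Fejes T\'oth \cite{FT-56}). For $1\le l\le n-1$ we have $\sum_{k=1}^n(t_{k+l}-t_k)=2\pi l$, so Jensen's inequality gives
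$$\sum_{k=1}^n g(t_{k+l}-t_k)\ge n\,g(2\pi l/n).$$
For $l=1$ this is strict unless the nodes are equally spaced. Now sum over $l$.
\end{proof}

\subsection{Convexity alone is not enough}\label{counter}
For $\varepsilon>0$ let
$$g(t):=(2\pi/3-|t|)_++\varepsilon g_1(t),\qquad |t|\le\pi.$$
This kernel is positive, even, infinite at $0$, and decreasing and strictly convex on $(0,\pi]$. Take $n=3$ and the nodes $0,\pm\pi/3$. For the first summand alone, $\widetilde P\equiv2\pi/3$ and $\widetilde U=0$, the three local minima of $P_\omega$ are $\pi,\pi,0$, and the point energy at $0$ is $2\pi/3$. As $\varepsilon\to0$, the middle term of \eqref{pointenergy} at this node therefore tends to $2\pi/3$, while the right-hand term tends to $\pi/3$. So the upper bound in \eqref{pointenergy} fails for small $\varepsilon$. That bound was obtained by integrating the first inequality in \eqref{main}, which must therefore fail as well.

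\section{Comments on polarization}

The polarization theorem $\min P_\omega\le\min\widetilde P$ of \cite{HKS-13} remains true when the first minimum is taken only over points at distance at least $\pi/n$ from all nodes; see \cite{ES-13} and \cite[Theorem~3.1]{EHS-15}. For even admissible kernels this restriction never changes the minimum.

\begin{corollary}\label{Cor3.1}
Let $g$ be even and admissible, and let $\omega\in\Omega_n$. Every point at which $P_\omega$ attains its global minimum is at distance at least $\pi/n$ from every node.
\end{corollary}

\begin{proof}
If $P_\omega(t)=\underline\mu(\omega)$, then \eqref{pointwise} gives $\widetilde P(d(t))\le\widetilde\mu$. Hence $d(t)=\pi/n$.
\end{proof}

For $g_{\log}$ this is a case of M.~Riesz's lemma on the distance from the maximum of a trigonometric polynomial to its zeros.

Our last theorem strengthens the polarization theorem for all convex kernels, and does not use \eqref{adm}. For $g_{\log}$, inequalities of this kind follow from the work of Arestov \cite{A-90}; see Zhang \cite{Z-26} for a recent refinement concerning the $L^p$ means of polynomials. The proof combines the idea of moving nodes apart, taken from \cite{ABE-13} and \cite{HKS-13}, with the convexity argument for the energy used above.

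\begin{theorem}\label{Thm3.2}
Let $g$ be any $2\pi$-periodic function that is finite and convex on $(0,2\pi)$, and let $\omega$ consist of $n$ nodes, not necessarily distinct. Let $\Psi:\mathbb{R}\to\mathbb{R}$ be convex. If $g$ is integrable over a period, or if $\Psi$ is non-increasing, then
\begin{equation}\label{major}
\int_0^{2\pi}\Psi(P_\omega(t))\,dt\ge\int_0^{2\pi}\Psi(\widetilde P(t))\,dt,
\end{equation}
where infinite values are allowed.
\end{theorem}

\begin{proof}
Fix $\alpha,\beta>0$ with $\delta:=\alpha+\beta<2\pi/n$. We construct a set $S$ of measure $2\pi-n\delta$, contained in one period, such that
\begin{equation}\label{setS}
\int_SP_\omega(x)\,dx\le n\int_\alpha^{2\pi/n-\beta}\widetilde P(x)\,dx.
\end{equation}
Let $\eta=(u_j)$ minimize $\frac12\sum_{j=1}^n(u_j-t_j)^2$ subject to $u_{j+n}=u_j+2\pi$ and $u_{j+1}-u_j\ge\delta$ for all $j$. The constraints are linear, so there are multipliers $\lambda_j=\lambda_{j+n}\ge0$ with
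$$t_j-u_j=\lambda_j-\lambda_{j-1},\qquad \lambda_j=0\ \text{ whenever }\ u_{j+1}-u_j>\delta.$$
Put $S:=\bigcup_{k=1}^n(u_k+\alpha,\,u_{k+1}-\beta)$. This set has the required measure.

Suppose that $x$ lies in the $k$th of these intervals. The interval is then nonempty, so $\lambda_k=\lambda_{k-n}=0$ and $t_k\le u_k<x<u_{k+1}\le t_{k+1}$. For $k-n<j\le k$, both $x-t_j$ and $x-u_j$ thus lie in $(0,2\pi)$. The right derivatives $\gamma_j:=g_+'(x-t_j)$ are non-increasing in $j$. By convexity and summation by parts,
$$P_\eta(x)-P_\omega(x)\ge\sum_{j=k-n+1}^k\gamma_j(\lambda_j-\lambda_{j-1})=\sum_{j=k-n+1}^{k-1}\lambda_j(\gamma_j-\gamma_{j+1})\ge0.$$
Hence $P_\omega\le P_\eta$ on $S$.

The function $K(v):=\int_{v-\beta}^{v+\alpha}g(x)\,dx$ is convex on $[\delta,2\pi-\delta]$. By Jensen's inequality,
\begin{align*}
\int_SP_\eta(x)\,dx&=n\int_\alpha^{2\pi-\beta}g(x)\,dx-\sum_{l=1}^{n-1}\sum_{k=1}^nK(u_{k+l}-u_k)\\
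&\le n\int_\alpha^{2\pi-\beta}g(x)\,dx-n\sum_{l=1}^{n-1}K(2\pi l/n)=n\int_\alpha^{2\pi/n-\beta}\widetilde P(x)\,dx.
\end{align*}
This proves \eqref{setS}.

For every real $c$ it follows that
$$\int_0^{2\pi}(c-P_\omega)_+\,dx\ge\int_S(c-P_\omega)\,dx\ge n\int_\alpha^{2\pi/n-\beta}(c-\widetilde P)\,dx.$$
The function $\widetilde P$ has period $2\pi/n$ and is convex on $(0,2\pi/n)$, so the set where $\widetilde P<c$ in that interval is an interval or is empty. Taking the supremum over $\alpha$ and $\beta$ gives \eqref{major} for $\Psi(y)=(c-y)_+$.

A non-increasing convex $\Psi$ that is bounded below is a constant plus an integral of the functions $(c-y)_+$ against a positive measure, so \eqref{major} holds for it. For a general non-increasing $\Psi$, apply this to $\max\{\Psi,-L\}$ and let $L\to\infty$. Monotone convergence applies because $g$ is bounded below on $(0,2\pi)$.

If $g$ is integrable, then $P_\omega$ and $\widetilde P$ have the same integral, so \eqref{major} also holds for affine $\Psi$ and for $(y-c)_+$. Every convex $\Psi$ is an affine function plus integrals, against positive measures, of $(c-y)_+$ over $c\le0$ and of $(y-c)_+$ over $c>0$. Tonelli's theorem completes the proof.
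\end{proof}

\begin{corollary}\label{Cor3.3}
Let $g$ and $\omega$ be as in Theorem~\ref{Thm3.2}, with $\inf g>0$. Write $M_q(f):=\bigl(\frac1{2\pi}\int_0^{2\pi}f^q\,dt\bigr)^{1/q}$, with the geometric mean for $q=0$ and the essential infimum for $q=-\infty$. Then
$$M_q(P_\omega)\le M_q(\widetilde P)\quad(-\infty\le q\le1),\qquad M_q(P_\omega)\ge M_q(\widetilde P)\quad(1\le q<\infty).$$
\end{corollary}

\begin{proof}
For the first inequality, apply Theorem~\ref{Thm3.2} to $y^q$ ($q<0$), $-\log y$ and $-y^q$ ($0<q\le1$), each continued by its tangent line to the left of $n\inf g$. Letting $q\to-\infty$ gives the remaining case, which is the polarization theorem. For the second inequality use $|y|^q$ if $g$ is integrable; otherwise both sides are infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABE-13} G. Ambrus, K. Ball, and T. Erd\'elyi, {\em Chebyshev constants for the unit circle}, Bull. London Math. Soc. {\bf 45} (2013), 236--248.

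\bibitem{A-90} V.~V. Arestov, {\em Integral inequalities for algebraic polynomials on the unit circle}, Math. Notes {\bf 48} (1990), 977--984.

\bibitem{BR-95} B.~D. Bojanov and Q.~I. Rahman, {\em On certain extremal problems for polynomials}, J. Math. Anal. Appl. {\bf 189} (1995), 781--800.

\bibitem{D-26} X. Duan, {\em Critical points of line restrictions of signed point-charge potentials}, arXiv:2608.28376 (2026).

\bibitem{EHS-15} T. Erd\'elyi, D.~P. Hardin, and E.~B. Saff, {\em Inverse Bernstein inequalities and min-max-min problems on the unit circle}, Mathematika {\bf 61} (2015), 581--590; arXiv:1307.4056.

\bibitem{ES-13} T. Erd\'elyi and E.~B. Saff, {\em Riesz polarization inequalities in higher dimensions}, J. Approx. Theory {\bf 171} (2013), 128--147.

\bibitem{FNR-18} B. Farkas, B. Nagy, and Sz.~Gy. R\'ev\'esz, {\em A minimax problem for sums of translates on the torus}, Trans. London Math. Soc. {\bf 5} (2018), 1--46.

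\bibitem{FNR-23} B. Farkas, B. Nagy, and Sz.~Gy. R\'ev\'esz, {\em On the weighted Bojanov--Chebyshev problem and the sum of translates method of Fenton}, Sb. Math. {\bf 214} (2023), 1163--1190.

\bibitem{FT-56} L. Fejes T\'oth, {\em On the sum of distances determined by a pointset}, Acta Math. Acad. Sci. Hungar. {\bf 7} (1956), 397--401.

\bibitem{HKS-13} D.~P. Hardin, A.~P. Kendall, and E.~B. Saff, {\em Polarization optimality of equally spaced points on the circle for discrete potentials}, Discrete Comput. Geom. {\bf 50} (2013), 236--243.

\bibitem{K-09} S. Khrushchev, {\em Rational compacts and exposed quadratic irrationalities}, J. Approx. Theory {\bf 159} (2009), 243--289.

\bibitem{L-48} C. Loewner, {\em A topological characterization of a class of integral operators}, Ann. of Math. (2) {\bf 49} (1948), 316--332.

\bibitem{O-26} G. Oliveira, {\em Critical points of point charge potentials along lines}, arXiv:2609.00336 (2026).

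\bibitem{DLMF} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark (eds.), {\em NIST Handbook of Mathematical Functions}, Cambridge University Press (2010).

\bibitem{Z-26} T. Zhang, {\em Baernstein's quasi-norm monotonicity conjecture for polynomials with unimodular zeros}, arXiv:2610.02009 (2026).

\end{thebibliography}
\end{document}
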